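\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\PP}{\hat{\mathcal{S}}_r}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Bell inputs for conjugate pairs of random channels]{A short proof that Bell states are optimal well-behaved inputs for conjugate pairs of random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuda and Nechita found the limiting outputs of tensor powers of a random quantum channel paired with its complex conjugate, and showed that products of Bell states have the least output entropy among well-behaved inputs. We give a short proof of their theorem, including almost sure convergence and the description of all minimizers. The idea is to average the input instead of the channel. An elementary bound on the entries of the averaged input shows that every product observable sees it as a mixture of products of Bell states and maximally mixed states. No Weingarten calculus, generalized trace bounds or spectral analysis are needed.
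\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the outputs of $\Psi_n^{\otimes r}$, where $\Psi_n=\Phi_n\otimes\bar\Phi_n$ is the \emph{conjugate pair} formed from a random quantum channel $\Phi_n$ of large input dimension $n$. Write $S$ for the von Neumann entropy and $S_{\min}(\Phi)=\min_\rho S(\Phi(\rho))$. Hayden and Winter \cite{HW} observed that a conjugate pair sends a Bell state to an output with a large eigenvalue. Hastings \cite{Has} used this effect to obtain channels with
\[
S_{\min}(\Phi\otimes\bar\Phi)<S_{\min}(\Phi)+S_{\min}(\bar\Phi).
\]
He also conjectured that nothing more is gained by entangling different pairs, that is, $S_{\min}(\Psi^{\otimes r})=rS_{\min}(\Psi)$. A counterexample for general channels is given in the recent preprint \cite[Appendix B]{GYZ}.

For random channels, and inputs fixed before the channel is drawn, there are positive results. When $r=1$, Collins and Nechita \cite{CN} computed the limiting output spectrum for a Bell input, and Collins, Fukuda and Nechita \cite{CFN} proved its optimality within a large class of inputs. Fukuda and Nechita \cite{FN} treated every $r$. They call a sequence of inputs \emph{well behaved} if its overlaps with all products of Bell projections converge. Their main theorem is the following; the precise statements are Theorems \ref{thm:limit} and \ref{thm:optimal} below.

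\begin{theorem}[Fukuda--Nechita]\label{thm:intro}
Let $\Phi_n$ be defined by a Haar random isometry and fix $r\geq1$. The outputs of $\Psi_n^{\otimes r}$ on a well-behaved sequence of inputs converge almost surely to an explicit state. The entropy of this state is at least that obtained from $r$ Bell states, with equality exactly when the inputs approach a product of Bell states joining each copy of $\Phi_n$ to a copy of $\bar\Phi_n$. In particular, well-behaved inputs do not asymptotically violate additivity for $\Psi_n$.
\end{theorem}

The proof in \cite{FN} expands the moments of the output as Weingarten sums over pairs of permutations. It finds the leading terms using new bounds for generalized traces and an analysis of geodesics in the symmetric group. The limit then appears as a linear combination of states whose coefficients are alternating sums. Their positivity requires a separate spectral analysis in an algebra of dimension $(2r)!$. In their later work on orthogonal channels \cite{FNo}, the same authors replace the trace bounds by H\"older's inequality, but keep the Weingarten expansion and the geodesics.

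We replace all of this by one estimate, Theorem \ref{thm:invariant}. By the invariance of Haar measure, we may assume that the input $\rho$ commutes with every $W^{\otimes r}\otimes\bar W^{\otimes r}$. It is then a combination of partially transposed permutation operators, and \emph{each coefficient is a matrix entry of $\rho$}. The inequality $|\rho_{uv}|^2\leq\rho_{uu}\rho_{vv}$ shows that only Bell pairings contribute, and the inequality $\rho_{ww}\geq0$ shows that they do so with nonnegative weights. The only random matrix computation left is for one Bell state and one pair of channels. Apart from elementary facts about entropy, we quote only Schur--Weyl duality and concentration of measure on the unitary group.

Several ingredients have precedents. The form of the limit and the final concavity argument are from \cite{FN}. Isolating the coefficient of a permutation by distinct basis vectors is the usual proof that permutation operators are linearly independent \cite[Lemma 3.2]{FN}. Theorem \ref{thm:invariant} is a relative of the data hiding theorem of Eggeling and Werner \cite{EW}, sharpened in \cite{Har,ABL}. That theorem concerns states commuting with $W^{\otimes m}$, which local measurements cannot tell from the maximally mixed state; it is proved in \cite{EW} by inverting the Gram matrix of the permutations. An approximation of the average over $W^{\otimes p}\otimes\bar W^{\otimes q}$ in terms of Bell pairings, in the stronger sense of relative error, appears in \cite[Appendix A.2]{SMLBH}. None of these results is used below.

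Section \ref{sec:channels} describes the model and the two quoted tools. Section \ref{sec:invariant} contains the estimate for invariant states. We derive the limiting output in Section \ref{sec:outputs} and minimize its entropy in Section \ref{sec:optimal}.

\section{Random quantum channels and unitary invariance}\label{sec:channels}

We fix integers $k\geq2$ and $r\geq1$ and let $n\geq 2r$ tend to infinity. Constants implied by $O(\cdot)$ depend only on $k$ and $r$. We write $[m]=\{1,\dots,m\}$. The Bell state $\omega_d$ is the projection onto $\Omega_d=d^{-1/2}\sum_{i=1}^d e_i\otimes e_i$.

\subsection*{Random quantum channels}
Let $V_n:\C^n\to\C^k\otimes\C^n$ consist of the first $n$ columns of a Haar distributed unitary $U_n\in\U(kn)$. No assumption is made on the joint law of the $U_n$ for different $n$. Define channels from $M_n(\C)$ to $M_k(\C)$ by
\[
\Phi_n(X)=\Tr_{\C^n}(V_nXV_n^*),\qquad \bar\Phi_n(X)=\Tr_{\C^n}(\bar V_nX\bar V_n^*).
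\]
These are the complementary channels with which \cite{FN} computes. By the Schmidt decomposition, tracing out $\C^k$ instead would give the same output entropy on every pure input, for all tensor products of these channels.

We order the factors of $\Psi_n^{\otimes r}$ as $\Phi_n^{\otimes r}\otimes\bar\Phi_n^{\otimes r}$. The sites $T=\{1,\dots,r\}$ are called \emph{top} and the sites $B=\{r+1,\dots,2r\}$ \emph{bottom}.

\subsection*{Schur--Weyl duality}
Index the standard basis of $(\C^n)^{\otimes m}$ by maps $u:[m]\to[n]$. For $\sigma\in\Sym_m$, let $\#\sigma$ be its number of cycles, including fixed points. Let $P_\sigma$ be the matrix with $(P_\sigma)_{uv}=1$ if $v=u\circ\sigma$, and $0$ otherwise.

\begin{theorem}[{\cite[Chapter 4]{GW}}]\label{thm:SW}
An operator on $(\C^n)^{\otimes m}$ that commutes with $W^{\otimes m}$ for all $W\in\U(n)$ is a linear combination of the $P_\sigma$, $\sigma\in\Sym_m$.
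\end{theorem}

Let $\Gamma$ be the partial transposition on the bottom sites. Since $(\bar WY\bar W^*)^{\mathsf t}=WY^{\mathsf t}W^*$, an operator $X$ commutes with $W^{\otimes r}\otimes\bar W^{\otimes r}$ if and only if $X^\Gamma$ commutes with $W^{\otimes 2r}$. We call $X$ \emph{invariant} if this holds for all unitary $W$. The invariant operators are thus spanned by the $P_\sigma^\Gamma$, $\sigma\in\Sym_{2r}$. For $r=1$ these are $I$ and $P_{(12)}^\Gamma=n\omega_n$.

\subsection*{Concentration of measure}
\begin{theorem}[{\cite[Corollary 17]{MM}}]\label{thm:conc}
There is a universal constant $c>0$ such that, if $f:\U(N)\to\mathbb R$ is $L$-Lipschitz for the Hilbert--Schmidt norm and $U$ is Haar distributed, then for all $\varepsilon>0$
\[
\mathbb P\big(|f(U)-\E f(U)|\geq\varepsilon\big)\leq2\exp(-cN\varepsilon^2/L^2).
\]
\end{theorem}

\section{Partial permutations and invariant states}\label{sec:invariant}

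A \emph{partial permutation} is a set $\alpha$ of disjoint pairs, each consisting of one top and one bottom site. Let $\PP$ be the set of partial permutations, ordered by inclusion, and let $|\alpha|$ be the number of pairs in $\alpha$. We call $\alpha$ \emph{full} if $|\alpha|=r$. We identify $\alpha$ with the product of the corresponding transpositions in $\Sym_{2r}$, so that $\#\alpha=2r-|\alpha|$. A permutation belongs to $\PP$ exactly when none of its cycles contains two top sites or two bottom sites.

To $\alpha\in\PP$ we attach a projection and a state on $(\C^n)^{\otimes2r}$:
\[
\Pi_\alpha=\Big(\bigotimes_{e\in\alpha}\omega_n\Big)\otimes I,
\qquad
\tau_\alpha=\frac{\Pi_\alpha}{\Tr\Pi_\alpha}=n^{-\#\alpha}P_\alpha^\Gamma .
\]
Thus $\tau_\alpha$ is a Bell state on each pair of $\alpha$ and is maximally mixed on the other sites. The projection $\Pi_\alpha$ is denoted by $\tilde T^{(n)}_\alpha$ in \cite{FN}.

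We measure errors by testing against product observables:
\[
\|X\|_\otimes=\max\big\{|\Tr[X(A_1\otimes\cdots\otimes A_{2r})]|\ :\ A_s\in M_n(\C),\ \|A_s\|_\infty\leq1\big\}.
\]
This norm is unchanged by $\Gamma$. The number $\Tr[P_\sigma(A_1\otimes\cdots\otimes A_{2r})]$ is a product of $\#\sigma$ traces of products of the $A_s$, one for each cycle. Hence
\begin{equation}\label{eq:norm}
\|P_\sigma^\Gamma\|_\otimes\leq n^{\#\sigma}.
\end{equation}

\begin{theorem}\label{thm:invariant}
For every invariant state $\rho$ on $(\C^n)^{\otimes2r}$ there are numbers $q_\alpha\geq0$, $\alpha\in\PP$, such that
\begin{align}
\Big\|\rho-\sum_{\alpha\in\PP}q_\alpha\tau_\alpha\Big\|_\otimes&=O(1/n),\label{eq:mixture}\\
\Tr(\rho\,\Pi_\beta)&=\sum_{\alpha\geq\beta}q_\alpha+O(1/n)\qquad(\beta\in\PP).\label{eq:overlap}
\end{align}
\end{theorem}

\begin{proof}
Suppose that $u:[2r]\to[n]$ takes $\ell$ distinct values. Relabelling the values gives $n(n-1)\cdots(n-\ell+1)$ different indices. Invariance under permutation matrices $W$ shows that $\rho$ has the same diagonal entry at all of them. Since $\rho$ is a state,
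\begin{equation}\label{eq:diagonal}
0\leq\rho_{uu}\leq\frac1{n(n-1)\cdots(n-\ell+1)}=O(n^{-\ell}).
\end{equation}

\smallskip\noindent\emph{Step 1: size of the coefficients.}
By Theorem \ref{thm:SW} we can write $\rho^\Gamma=\sum_{\sigma\in\Sym_{2r}}c_\sigma P_\sigma$. As $n\geq2r$, a permutation of $[2r]$ is itself a basis index, and $c_\sigma=(\rho^\Gamma)_{\id,\sigma}$. Partial transposition exchanges the bottom halves of the row and column indices, so
\[
c_\sigma=\rho_{uv},\qquad\text{where}\quad u=(\id|_T,\,\sigma|_B),\quad v=(\sigma|_T,\,\id|_B).
\]
The sets of values of $u$ and $v$ are $T\cup\sigma(B)$ and $\sigma(T)\cup B$. A cycle of $\sigma$ with $t$ top and $b$ bottom sites meets each of these two sets in at least $\max(t,b)$ points. So $u$ and $v$ each take at least $\#\sigma$ values, and at least $\#\sigma+1$ values if $\sigma\notin\PP$. From $|\rho_{uv}|^2\leq\rho_{uu}\rho_{vv}$ and \eqref{eq:diagonal} we get
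\begin{equation}\label{eq:coeff}
c_\sigma=O(n^{-\#\sigma})\quad\text{for all }\sigma,
\qquad
c_\sigma=O(n^{-\#\sigma-1})\quad\text{for }\sigma\notin\PP.
\end{equation}

\smallskip\noindent\emph{Step 2: the weights.}
For $\alpha\in\PP$, choose an index $w$ whose level sets are the cycles of $\alpha$, and put $q_\alpha=n^{\#\alpha}\rho_{ww}$. By \eqref{eq:diagonal}, $0\leq q_\alpha=O(1)$. We have $w\circ\sigma=w$ exactly when $\sigma$ is a partial permutation contained in $\alpha$. Such a $\sigma$ has more cycles than $\alpha$ unless it equals $\alpha$, so \eqref{eq:coeff} gives
\[
n^{-\#\alpha}q_\alpha=\rho_{ww}=(\rho^\Gamma)_{ww}=\sum_{\beta\leq\alpha}c_\beta=c_\alpha+O(n^{-\#\alpha-1}).
\]
Therefore $\rho-\sum_\alpha q_\alpha\tau_\alpha$ is a combination of the $P_\sigma^\Gamma$ in which the coefficient of every $P_\sigma^\Gamma$ is $O(n^{-\#\sigma-1})$. With \eqref{eq:norm}, this proves \eqref{eq:mixture}.

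\smallskip\noindent\emph{Step 3: the overlaps.}
Since $\omega_n=\int_{\U(n)}W\otimes\bar W\,dW$, the projection $\Pi_\beta$ is an average of tensor products of unitaries. Hence \eqref{eq:mixture} gives
\[
\Tr(\rho\,\Pi_\beta)=\sum_\alpha q_\alpha\Tr(\tau_\alpha\Pi_\beta)+O(1/n).
\]
If $\beta\leq\alpha$, then $\Tr(\tau_\alpha\Pi_\beta)=1$. Otherwise take a pair $e\in\beta\setminus\alpha$. The marginal of $\tau_\alpha$ on $e$ is $I/n^2$, so $0\leq\Tr(\tau_\alpha\Pi_\beta)\leq\Tr(\tau_\alpha\Pi_{\{e\}})=n^{-2}$. This proves \eqref{eq:overlap}.
\end{proof}

\begin{remark}
Up to a factor $1+O(1/n)$, the weight $q_\alpha$ is a probability. Measure all sites of $\rho$ in the standard basis: it is the probability that the outcomes coincide on the pairs of $\alpha$ and nowhere else.
\end{remark}

\section{Limiting outputs of conjugate random channels}\label{sec:outputs}

Let $\rho_n$ be a deterministic sequence of states on $(\C^n)^{\otimes2r}$, pure or mixed, and put
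\[
Z_n=\Psi_n^{\otimes r}(\rho_n)\in M_{k^{2r}}(\C).
\]
The output dimension is fixed, so convergence may be checked entry by entry.

\begin{lemma}\label{lem:conc}
Almost surely, $Z_n-\E Z_n\to0$.
\end{lemma}

\begin{proof}
For a Hermitian $A\in M_{k^{2r}}(\C)$ with $\|A\|_\infty\leq1$, we have
\[
\Tr(AZ_n)=\Tr[(A\otimes I)K\rho_nK^*],\qquad K=V_n^{\otimes r}\otimes\bar V_n^{\otimes r}.
\]
Changing the $4r$ occurrences of $V_n$ one at a time shows that this function of $U_n$ is $4r$-Lipschitz for the operator norm, hence for the Hilbert--Schmidt norm. Apply Theorem \ref{thm:conc} and the Borel--Cantelli lemma to each $A$ in a Hermitian basis.
\end{proof}

We first treat the inputs $\tau_\alpha$. Define states
\[
C=\frac1k\,\omega_k+\Big(1-\frac1k\Big)\frac{I}{k^2},
\qquad
Z_\alpha=\Big(\bigotimes_{e\in\alpha}C\Big)\otimes\Big(\frac{I}{k}\Big)^{\otimes(2r-2|\alpha|)},
\]
where the factors $I/k$ sit on the sites not covered by $\alpha$. The next lemma is the Bell state phenomenon of \cite{HW,CN}, for which we include a direct proof.

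\begin{lemma}\label{lem:Bell}
Almost surely, $\Psi_n(\omega_n)\to C$, and $\Psi_n^{\otimes r}(\tau_\alpha)\to Z_\alpha$ for every $\alpha\in\PP$.
\end{lemma}

\begin{proof}
The matrices $WV_n$ and $V_n$ have the same law for $W\in\U(kn)$. So the state
\[
\theta=\E\big[(V_n\otimes\bar V_n)\,\omega_n\,(V_n\otimes\bar V_n)^*\big]
\]
commutes with all $W\otimes\bar W$, and Theorem \ref{thm:SW} gives $\theta=t_n\omega_{kn}+(1-t_n)I/(kn)^2$ for some real $t_n$. As in \cite{HW},
\[
\langle\Omega_{kn},(V_n\otimes\bar V_n)\Omega_n\rangle=\frac{\Tr(V_nV_n^*)}{n\sqrt k}=\frac1{\sqrt k}.
\]
Thus $t_n+(1-t_n)/(kn)^2=1/k$, and $t_n\to1/k$. Since $\omega_{kn}=\omega_k\otimes\omega_n$, tracing out the two copies of $\C^n$ gives
\[
\E\Psi_n(\omega_n)=t_n\omega_k+(1-t_n)I/k^2\longrightarrow C.
\]
Lemma \ref{lem:conc} with $r=1$ yields the first claim. Taking marginals, $\Phi_n(I/n)$ and $\bar\Phi_n(I/n)$ tend to $I/k$ almost surely. The second claim follows because $\Psi_n^{\otimes r}(\tau_\alpha)$ is a tensor product of copies of $\Psi_n(\omega_n)$, $\Phi_n(I/n)$ and $\bar\Phi_n(I/n)$.
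\end{proof}

\begin{definition}[\cite{FN}]
The sequence $(\rho_n)$ is \emph{well behaved} if the limit $a_\beta=\lim_{n}\Tr(\rho_n\Pi_\beta)$ exists for every $\beta\in\PP$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3 and Proposition 5.1]{FN}}]\label{thm:limit}
Let $(\rho_n)$ be well behaved. Then the numbers
\[
p_\alpha=\sum_{\beta\geq\alpha}(-1)^{|\beta|-|\alpha|}a_\beta
\]
are nonnegative and sum to $1$, they satisfy $a_\beta=\sum_{\alpha\geq\beta}p_\alpha$, and almost surely
\[
Z_n\longrightarrow Z=\sum_{\alpha\in\PP}p_\alpha Z_\alpha=k^{-2r}\sum_{\beta\in\PP}a_\beta R_\beta,
\qquad R_\beta=\Big(\bigotimes_{e\in\beta}(k\omega_k-k^{-1}I)\Big)\otimes I.
\]
\end{theorem}

\begin{proof}
Consider the invariant state
\[
\hat\rho_n=\int_{\U(n)}(W^{\otimes r}\otimes\bar W^{\otimes r})\,\rho_n\,(W^{\otimes r}\otimes\bar W^{\otimes r})^*\,dW,
\]
and let $q^{(n)}_\alpha\geq0$ be its weights from Theorem \ref{thm:invariant}. Each $\Pi_\beta$ is invariant, so \eqref{eq:overlap} reads
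\begin{equation}\label{eq:weights}
\sum_{\alpha\geq\beta}q_\alpha^{(n)}=\Tr(\rho_n\Pi_\beta)+O(1/n).
\end{equation}
The case $\beta=\emptyset$ shows that $\sum_\alpha q^{(n)}_\alpha\to1$.

Since $V_nW$ and $V_n$ have the same law for $W\in\U(n)$, we have $\E Z_n=\E\Psi_n^{\otimes r}(\hat\rho_n)$. Every entry of $\Psi_n^{\otimes r}(X)$ has the form $\Tr[X(A_1\otimes\cdots\otimes A_{2r})]$, where each $A_s$ is a contraction $V_n^*(e_ie_j^*\otimes I)V_n$ or the complex conjugate of one. So the entries of $\Psi_n^{\otimes r}(X)$ are bounded by $\|X\|_\otimes$. By \eqref{eq:mixture}, and then Lemma \ref{lem:Bell} with bounded convergence,
\[
\E Z_n=\sum_\alpha q_\alpha^{(n)}\,\E\Psi_n^{\otimes r}(\tau_\alpha)+O(1/n)=\sum_\alpha q^{(n)}_\alpha Z_\alpha+o(1).
\]
Lemma \ref{lem:conc} now gives
\begin{equation}\label{eq:general}
Z_n-\sum_\alpha q^{(n)}_\alpha Z_\alpha\longrightarrow0\qquad\text{almost surely.}
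\end{equation}

So far $(\rho_n)$ was arbitrary. If it is well behaved, the right side of \eqref{eq:weights} tends to $a_\beta$. Every interval of $\PP$ is a Boolean lattice, so inclusion--exclusion gives $q^{(n)}_\alpha\to p_\alpha$. Hence $p$ is a probability vector, $a_\beta=\sum_{\alpha\geq\beta}p_\alpha$, and $Z_n\to\sum_\alpha p_\alpha Z_\alpha$ almost surely. Finally, expanding $k^2C=I+(k\omega_k-k^{-1}I)$ on each pair gives $Z_\alpha=k^{-2r}\sum_{\beta\leq\alpha}R_\beta$, and this yields the second expression for $Z$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{FN}, almost sure convergence is deduced from the estimate $\E\|Z_n-\E Z_n\|_2^2=O(n^{-2})$. This estimate fails for some well-behaved inputs, which is why we use concentration. For $r=1$ and the input vector $e_1\otimes e_1$, the first marginal $\xi$ of $Z_n$ is the reduced state of a uniform unit vector in $\C^k\otimes\C^n$. It satisfies $\E\xi=I/k$ and $\E\Tr\xi^2=(k+n)/(kn+1)$ \cite{Lub}, so its variance is already of order $1/n$.
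\end{remark}

\section{Optimality of Bell inputs}\label{sec:optimal}

It remains to minimize the entropy of the limit, which we do as in \cite{FN}.

\begin{theorem}[{\cite[Theorem 5.2]{FN}}]\label{thm:optimal}
For every well-behaved sequence $(\rho_n)$, almost surely
\[
\lim_{n\to\infty}S(Z_n)=S(Z)\geq rS(C)=\lim_{n\to\infty}rS(\Psi_n(\omega_n)).
\]
In particular, $\liminf_n\,[S(Z_n)-rS_{\min}(\Psi_n)]\geq0$ almost surely. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $S(Z)=rS(C)$;
\item[(ii)] for some full $\pi\in\PP$, one has $a_\beta=1_{\beta\leq\pi}$ for all $\beta\in\PP$;
\item[(iii)] for some full $\pi\in\PP$, one has $\|\rho_n-\tau_\pi\|_1\to0$.
\end{enumerate}
In this case $Z=Z_\pi$.
\end{theorem}

\begin{proof}
The two limits follow from Theorem \ref{thm:limit}, Lemma \ref{lem:Bell} and the continuity of $S$ in fixed dimension. Since $k\geq2$, the state $C$ is not maximally mixed, so $S(C)<\log k^2$. Hence
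\[
S(Z_\alpha)=|\alpha|S(C)+(r-|\alpha|)\log k^2\geq rS(C),
\]
with equality exactly when $\alpha$ is full. By concavity,
\[
S(Z)\geq\sum_\alpha p_\alpha S(Z_\alpha)\geq rS(C).
\]
The statement about $S_{\min}$ follows from $S_{\min}(\Psi_n)\leq S(\Psi_n(\omega_n))$.

The states $Z_\alpha$ are distinct, because the marginal of $Z_\alpha$ on a pair $e$ is $C$ if $e\in\alpha$ and $I/k^2$ otherwise. Since $S$ is strictly concave \cite[Section 11.3.5]{NC}, (i) holds if and only if $p_\pi=1$ for some full $\pi$, and then $Z=Z_\pi$. The relations between $p$ and $a$ in Theorem \ref{thm:limit} show that $p_\pi=1$ is equivalent to (ii). For full $\pi$, the projection $\Pi_\pi$ is the pure state $\tau_\pi$, and $p_\pi=a_\pi=\lim_n\Tr(\rho_n\tau_\pi)$. This limit equals $1$ if and only if $\|\rho_n-\tau_\pi\|_1\to0$, which is (iii).
\end{proof}

This completes the proof of Theorem \ref{thm:intro}.

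\begin{remark}
The lower bound does not require good behavior. For any deterministic sequence of inputs, \eqref{eq:general} shows that the distance from $Z_n$ to the convex hull of the $Z_\alpha$ tends to zero, so $\liminf_nS(Z_n)\geq rS(C)$ almost surely. As in \cite{FN}, the inputs must be chosen independently of the channel. The argument does not determine $S_{\min}(\Psi_n^{\otimes r})$, where the input may depend on $V_n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL} O. Akresh, J. Beckey and F. Leditzky, \emph{Tight universal bounds on quantum data hiding with multipartite Werner states}, arXiv:2609.40332.

\bibitem{CFN} B. Collins, M. Fukuda and I. Nechita, \emph{Towards a state minimizing the output entropy of a tensor product of random quantum channels}, J. Math. Phys. 53 (2012), 032203.

\bibitem{CN} B. Collins and I. Nechita, \emph{Random quantum channels I: graphical calculus and the Bell state phenomenon}, Comm. Math. Phys. 297 (2010), 345--370.

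\bibitem{EW} T. Eggeling and R. F. Werner, \emph{Hiding classical data in multipartite quantum states}, Phys. Rev. Lett. 89 (2002), 097905.

\bibitem{FN} M. Fukuda and I. Nechita, \emph{Asymptotically well-behaved input states do not violate additivity for conjugate pairs of random quantum channels}, Comm. Math. Phys. 328 (2014), 995--1021. Numbering refers to arXiv:1212.1630.

\bibitem{FNo} M. Fukuda and I. Nechita, \emph{On the minimum output entropy of random orthogonal quantum channels}, arXiv:1703.08979.

\bibitem{GW} R. Goodman and N. R. Wallach, \emph{Symmetry, Representations, and Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{GYZ} N. Guo, P. Yao and H. Zhou, \emph{Exact multiplicativity under conjugate pairing: $\mathsf{QMA}(k)$ parallel repetition, channel norms, and entanglement}, arXiv:2612.47141.

\bibitem{Har} A. W. Harrow, \emph{Approximate orthogonality of permutation operators, with application to quantum information}, arXiv:2309.00715.

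\bibitem{Has} M. B. Hastings, \emph{Superadditivity of communication capacity using entangled inputs}, Nature Physics 5 (2009), 255--257.

\bibitem{HW} P. Hayden and A. Winter, \emph{Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$}, Comm. Math. Phys. 284 (2008), 263--280.

\bibitem{Lub} E. Lubkin, \emph{Entropy of an $n$-system from its correlation with a $k$-reservoir}, J. Math. Phys. 19 (1978), 1028--1031.

\bibitem{MM} E. S. Meckes and M. W. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. 18 (2013), no. 78, 1--13.

\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.

\bibitem{SMLBH} T. Schuster, F. Ma, A. Lombardi, F. Brand\~ao and H.-Y. Huang, \emph{Strong random unitaries and fast scrambling}, arXiv:2509.26310.

\end{thebibliography}

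\end{document}
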